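\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,bm,a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\n}{\bm{n}}
\newcommand{\normal}{\bm{\nu}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\ww}{\bm{w}}
\newcommand{\zz}{\bm{z}}
\newcommand{\bb}{\bm{b}}
\newcommand{\ze}{\bm{\zeta}}
\newcommand{\tg}{\mathrm{tg}}
\newcommand{\free}{\mathscr{F}}
\newcommand{\As}{\mathcal{A}}
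\newcommand{\Nh}{\mathcal{N}_{\mathrm{hom}}}
\newcommand{\hdue}{\mathcal{H}^2}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\vskip8pt\noindent{\bf #1}}

\begin{document}
\title[Liquid crystal drops with homeotropic anchoring]{The ball is the optimal shape for liquid crystal drops with homeotropic anchoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the sum of the Oseen--Frank energy and the surface energy among liquid crystal drops of given volume whose director equals the exterior normal on the boundary. For the one-constant energy, Lin and Poon proved that the ball with the radial hedgehog is optimal among convex drops. We prove that it is the unique minimizer among all drops of finite perimeter, with arbitrary topology and with inner boundaries allowed, for every volume and every surface tension. The result extends to all nematics whose splay constant does not exceed the twist and bend constants, and to an explicit range of cholesteric drops. It follows from a sharp and stable isoperimetric inequality for the divergence and the curl of a unit vector field.
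\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intr}
A drop of nematic or cholesteric liquid crystal in an isotropic fluid is described by the region $\Om\subset\R^3$ that it fills and by a unit vector field $\n$ on $\Om$, the director. Distortions of the director are penalized by the Oseen--Frank density (see \cite{Virga})
\begin{multline}
\label{eq:W}
W(\n,\nabla\n)=\frac12K_{11}(\diver\n)^2+\frac12K_{22}(\n\cdot\curl\n+q_0)^2+\frac12K_{33}|\n\times\curl\n|^2\\
+\frac12K_{24}\left[\tr\big((\nabla\n)^2\big)-(\diver\n)^2\right].
\end{multline}
The splay, twist, bend and saddle-splay constants $K_{11},K_{22},K_{33},K_{24}$ are positive, and $q_0=0$ for nematics. If $q_0=0$ and the four constants equal $2$, then $W=|\nabla\n|^2$. This is the one-constant case.

Under \emph{homeotropic anchoring} the director agrees on $\partial\Om$ with the exterior normal $\normal$, and the surface energy is a multiple $\gamma\ge0$ of the area. The optimal drop of volume $m$ then solves
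\begin{equation}
\label{eq:pb-intr}
\min\left\{\int_\Om W(\n,\nabla\n)\,dx+\gamma\hdue(\partial\Om)\,:\,|\Om|=m,\ |\n|=1\text{ in }\Om,\ \n=\normal\text{ on }\partial\Om\right\}.
\end{equation}
This is Problem C of Lin and Poon \cite{LP}; see also \cite{GL,LW}. The natural candidate is the ball $B_R$ of volume $m$ with the \emph{hedgehog} $x/|x|$. When the domain is fixed to be $B_R$, the hedgehog is optimal in the one-constant case by Brezis, Coron and Lieb \cite{BCL}, and the argument of Lin \cite{Lin} covers all nematics with $K_{11}\le K_{22}$. Bousquet and Lamy \cite{BL} have recently enlarged this range.

When the domain is free, the known results concern the one-constant case and restrict the competing shapes. Lin and Poon \cite{LP} proved that the ball is the only minimizer among convex drops. Li and Wang \cite{LW} extended this to several classes of $C^{1,1}$ drops, including the strictly star-shaped mean convex ones and the outward minimizing ones. They also proved that a minimizer exists among uniform domains with a fixed uniformity constant. The optimality of the ball is obtained in these papers from the two inequalities
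\begin{equation}
\label{eq:chain}
\int_\Om|\nabla\n|^2\,dx\ge\int_{\partial\Om}H\,d\hdue\ge\sqrt{16\pi\hdue(\partial\Om)},
\end{equation}
where $H$ is the sum of the principal curvatures. The first comes from the null Lagrangian used in \cite{Lin}, and the second is Minkowski's inequality. The latter is now known for all smooth mean convex domains \cite{FM,LL}, so the same proof applies to them. It cannot apply to general drops. For example, $N$ spherical cavities of radius $r$ lower the total mean curvature by $8\pi Nr$ and add only $4\pi Nr^2$ to the area. The middle term of \eqref{eq:chain} can thus be very negative for drops having almost the volume and the area of $B_R$.

A class of shapes with no geometric restrictions was introduced for liquid crystal drops by Giacomini and Paparini \cite{GP}. It consists of pairs $(\Om,\Gamma)$, where $\Om$ has finite perimeter and $\Gamma$ is an inner boundary across which the director may jump. They established the existence of optimal drops in this class for weak and for tangential anchoring. Their direct method does not identify the optimal shapes, and Geng and Lin \cite{GL} had pointed out that a general existence theory is unlikely to do so.

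\vskip8pt
In this paper we solve \eqref{eq:pb-intr} in the whole class of shapes of \cite{GP}. The central result (Theorem \ref{thm:iso}) is that every homeotropic drop with $|\Om|=|B_R|$ satisfies
\begin{equation}
\label{eq:iso-intr}
\int_\Om|\nabla\n|^2\,dx\ge\frac12\int_\Om\left[(\diver\n)^2+|\curl\n|^2\right]dx\ge8\pi R\left(1+c\,\alpha(\Om)^2\right),
\end{equation}
where $\alpha(\Om)$ measures the distance of $\Om$ from the balls of the same volume and $c>0$ is universal. The hedgehog in $B_R$ has energy $8\pi R$. Hence the elastic energy selects the ball even in the absence of surface tension. We deduce (Theorem \ref{thm:main}) that the ball with the hedgehog is the unique optimal drop for an explicit range of the constants in \eqref{eq:W}. This range contains the one-constant case, for all $m>0$ and $\gamma\ge0$.

Let us describe the idea for a smooth drop. We extend $\n$ by zero to the outward minimizing hull $A$ of $\Om$. Since $\n$ is normal to $\partial\Om$, the extension adds nothing to the curl, and it adds a negative measure to the divergence. By solving an obstacle problem, we then find a function $\psi\le0$, vanishing on $\partial A$, such that $\ww=\n+\nabla\psi$ has no jumps and
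$$
\text{at almost every point of $A$, either}\quad\nabla\ww=\nabla\n\quad\text{or}\quad\diver\ww=0.
$$
The null Lagrangian $(\diver\ww)^2-\tr((\nabla\ww)^2)$ is at most $\frac12(\diver\ww)^2+\frac12|\curl\ww|^2$ for unit vector fields, and also for divergence free fields. Since $\curl\ww=\curl\n$, in both alternatives it is bounded by the middle integrand of \eqref{eq:iso-intr}. Its integral equals $\int_{\partial A}H|\ww|^2$, and the sign of $\psi$ gives $|\ww|\ge1$ wherever $H>0$. In this way $\Om$ is replaced by $A$ in the last two terms of \eqref{eq:chain}, and Minkowski's inequality does hold for $A$.

The null Lagrangian is that of \cite{Lin,LP}, and the use of outward minimizing hulls comes from \cite{HI,AFM}. The new ingredient is the obstacle problem which connects them; it plays a role similar to that of the convex envelope in the Alexandrov--Bakelman--Pucci method. For drops which only have finite perimeter the hull need not be regular. We replace it by smooth sets of prescribed mean curvature, and we show that the resulting error in the boundary condition can be corrected at a vanishing cost.

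Section \ref{sec:prel} contains the notation and the known results that we need. The admissible configurations are described in Section \ref{sec:geom}, and the main results are stated in Section \ref{sec:main}. Section \ref{sec:tech} deals with the obstacle problem, the approximation and two auxiliary facts. The proofs are completed in Section \ref{sec:pf}.

\section{Notation and preliminaries}
\label{sec:prel}
For $E\subseteq\R^3$ we write $|E|$, $E^c$ and $1_E$ for its volume, complement and characteristic function. We set $t_+:=\max\{t,0\}$. For a $3\times3$ matrix $M$, we denote by $M^s$ and $M^a$ its symmetric and antisymmetric parts and by $|M|$ its Frobenius norm. We use the convention $(\nabla\vv)_{ij}=\partial_jv_i$, and we note that $|(\nabla\vv)^a|^2=\frac12|\curl\vv|^2$. The letter $C$ stands for universal constants.

A \emph{smooth set} is a bounded open set $A\subset\R^3$ with $C^\infty$ boundary, not necessarily connected. Its exterior normal is $\normal$, and its mean curvature $H$ is normalized so that $H=2/R$ on $\partial B_R$. The tangential part of a vector field on $\partial A$ is $\vv_\tg:=\vv-(\vv\cdot\normal)\normal$.

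\subsection{Functions of bounded variation and sets of finite perimeter}
We follow \cite{AFP,Maggi}. The derivative of $\uu\in SBV(\R^3;\R^3)$ is the measure
$$
D\uu=\nabla\uu\,dx+(\uu^+-\uu^-)\otimes\normal\,\hdue\lfloor J_{\uu},
$$
where $\normal$ is a unit normal to the jump set $J_{\uu}$ and $\uu^\pm$ is the trace from the side towards which $\pm\normal$ points. Unless otherwise stated, $\diver\uu$ and $\curl\uu$ are computed from the approximate gradient $\nabla\uu$. The perimeter and the reduced boundary of $E$ are denoted by $\Per(E)$ and $\partial^*E$.

If $|E|=|B_r|$ with $r>0$, the \emph{asymmetry} of $E$ is
$$
\alpha(E):=\min_{x\in\R^3}\frac{|E\setminus B_r(x)|}{|E|}\in[0,1].
$$
The quantitative isoperimetric inequality of Fusco, Maggi and Pratelli \cite{FMP} states that, for a universal $c_0>0$,
\begin{equation}
\label{eq:FMP}
\Per(E)\ge4\pi r^2\left(1+c_0\,\alpha(E)^2\right).
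\end{equation}

\subsection{Two results on the mean curvature}
Let $A$ be a smooth set. If $\vv\in W^{1,2}(A;\R^3)$ and $\vv_\tg=0$ on $\partial A$, then (see \cite[Theorem 3.1.1.1]{Grisvard})
\begin{equation}
\label{eq:reilly}
\int_A\left[(\diver\vv)^2-\tr\big((\nabla\vv)^2\big)\right]dx=\int_{\partial A}H(\vv\cdot\normal)^2\,d\hdue.
\end{equation}

We say that $A$ is \emph{outward minimizing} if $\Per(A)\le\Per(F)$ for every bounded $F\supseteq A$. Such sets satisfy Minkowski's inequality
\begin{equation}
\label{eq:mink}
\int_{\partial A}H\,d\hdue\ge\sqrt{16\pi\Per(A)}.
\end{equation}
This result goes back to Huisken; see \cite[Corollary 1.3]{AFM}. No connectedness is needed, because the components of $A$ are outward minimizing and the square root is subadditive.

\subsection{Sets with prescribed mean curvature}
The following statement is a standard consequence of the regularity theory for almost minimizers of the perimeter. We set $\mathcal C_r:=\{(y',y_3)\in\R^2\times\R:|y'|<r,\ |y_3|<r\}$.

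\begin{proposition}[\bf Existence and uniform regularity]
\label{prop:pmc}
Let $k>0$ and $g\in C_c^\infty(\R^3)$ with $0\le g\le k$. Then
\begin{equation}
\label{eq:pmc}
E\mapsto\Per(E)-\int_Eg\,dx
\end{equation}
is minimized, among sets of finite volume, by a (possibly empty) smooth set $A$ with the following properties.
\begin{itemize}
\item[(a)] $A$ is outward minimizing, and $H=g$ on $\partial A$.
\item[(b)] There is a universal $r_0>0$ such that, for every $x\in\partial A$ and in suitable orthonormal coordinates centered at $x$,
$$
A\cap\mathcal C_{r_0/k}=\{y_3<h(y')\}\cap\mathcal C_{r_0/k},
$$
where $h$ is smooth, $h(0)=0$ and $|\nabla h|\le\frac12$.
\item[(c)] The set $A':=\{x\in A:\dist(x,\partial A)>1/k\}$ satisfies $|A\setminus A'|\le\Per(A)/k$.
\end{itemize}
\end{proposition}

\begin{proof}
The direct method gives a minimizer $A$ among the subsets of a ball containing the support of $g$. Intersecting with a ball does not increase the perimeter, so $A$ is minimal among all sets of finite volume. In particular $\Per(A)\le\Per(F)+k|A\Delta F|$ for all such sets $F$. By the theory in \cite[Chapters 21, 26 and 28]{Maggi}, $A$ can be taken open with $C^{1,\beta}$ boundary for some $\beta>0$. The first variation gives $H=g$, so that $\partial A$ is $C^\infty$. Outward minimality follows from $g\ge0$.

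For (b) we may assume $k=1$ by scaling. Suppose that the property fails with $r_0=1/j$ for a set $A_j$ at a point $x_j$. The sets $E_j:=j(A_j-x_j)$ satisfy $\Per(E_j)\le\Per(F)+\frac1j|E_j\Delta F|$. A subsequence converges locally to a perimeter minimizer in $\R^3$ whose boundary contains the origin, that is, to a half-space. By the small excess regularity theorem the boundaries converge locally as $C^1$ graphs, which is a contradiction.

Finally, every point of $A\setminus A'$ has the form $x-t\normal(x)$, where $x\in\partial A$ is a nearest point and $0<t\le1/k$. The principal curvatures at $x$ then satisfy $1-t\kappa_i\ge0$. Since $H\ge0$, the Jacobian $(1-t\kappa_1)(1-t\kappa_2)$ is at most $1$, and (c) follows from the area formula.
\end{proof}

\section{Homeotropic configurations and associated energies}
\label{sec:geom}

\subsection{Admissible geometries and directors}
As in \cite{GP}, let $\As_m(\R^3)$ be the family of pairs $(\Om,\Gamma)$ such that $\Om$ has finite perimeter and volume $m>0$, and $\Gamma$ is a countably $\hdue$-rectifiable set of points of density one for $\Om$, with $\hdue(\Gamma)<+\infty$. The set $\Om$ may be unbounded or disconnected. We let $\normal$ be the exterior normal on $\partial^*\Om$ and any measurable unit normal on $\Gamma$. From now on $R$ is defined by $|B_R|=m$.

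\begin{definition}[\bf Homeotropic directors]
\label{def:hom}
Let $(\Om,\Gamma)\in\As_m(\R^3)$. We write $\n\in\Nh(\Om,\Gamma)$ if $\n\in SBV(\R^3;\R^3)$, $|\n|=1_\Om$ a.e., $\nabla\n\in L^2$, $\hdue(J_{\n}\setminus(\partial^*\Om\cup\Gamma))=0$, and
$$
\n^-=\normal\quad\text{$\hdue$-a.e. on }\partial^*\Om\cup\Gamma,\qquad\n^+=-\normal\quad\text{$\hdue$-a.e. on }\Gamma.
$$
\end{definition}

Thus the director points out of the liquid crystal on $\partial^*\Om$ and on both faces of $\Gamma$. Since $\n^+=0$ on $\partial^*\Om$, we have
\begin{equation}
\label{eq:Dn}
D\n=\nabla\n\,dx-\normal\otimes\normal\,\sigma,\qquad\sigma:=\hdue\lfloor\partial^*\Om+2\,\hdue\lfloor\Gamma.
\end{equation}
The singular part is symmetric, so $\curl\n$ is also the distributional curl of $\n$ in $\R^3$.

\begin{remark}
If $\Om$ is a bounded Lipschitz open set and $\n\in W^{1,2}(\Om;\mathbb S^2)$ has trace $\normal$, then the extension of $\n$ by zero belongs to $\Nh(\Om,\emptyset)$. The same holds for the uniform domains of finite perimeter considered in \cite{LW}.
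\end{remark}

\subsection{The energy}
For $\n\in\Nh(\Om,\Gamma)$ we set
$$
\free[(\Om,\Gamma),\n]:=\int_\Om W(\n,\nabla\n)\,dx+\gamma\left[\hdue(\partial^*\Om)+2\hdue(\Gamma)\right].
$$
It is convenient to rewrite $W$ in terms of
$$
s:=\diver\n,\qquad\tau:=\n\cdot\curl\n,\qquad\bb:=(\nabla\n)\n=-\n\times\curl\n,\qquad K:=K_{11}-\tfrac12K_{24}.
$$
At a.e.\ point of $\Om$ the matrix $\nabla\n$ takes values in the plane $\n^\perp$. Let $S$ be the symmetric traceless part of its restriction to this plane. Then
$$
\tr\big((\nabla\n)^2\big)=\tfrac12s^2-\tfrac12\tau^2+|S|^2,\qquad|\curl\n|^2=\tau^2+|\bb|^2,
$$
and therefore
\begin{equation}
\label{eq:Wsplit}
W=\frac K2\left(s^2+|\curl\n|^2\right)+\frac{K_{22}-K_{11}}2\,\tau^2+\frac{K_{33}-K}2\,|\bb|^2+\frac{K_{24}}2\,|S|^2+K_{22}q_0\tau+\frac{K_{22}q_0^2}2.
\end{equation}
For the hedgehog, $s=2/|x|$ while $\tau$, $\bb$ and $S$ vanish. The energy of $(B_R,\emptyset)$ with this director is thus
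$$
\free_*(m):=8\pi KR+4\pi\gamma R^2+\tfrac12K_{22}q_0^2\,m.
$$

\section{Optimal configurations and the main results}
\label{sec:main}

\begin{theorem}[\bf Isoperimetric inequality for homeotropic directors]
\label{thm:iso}
There is a universal constant $c>0$ such that, for every $(\Om,\Gamma)\in\As_m(\R^3)$ and every $\n\in\Nh(\Om,\Gamma)$,
\begin{equation}
\label{eq:iso}
\frac12\int_\Om\left[(\diver\n)_+^2+|\curl\n|^2\right]dx\ge8\pi R\left(1+c\,\alpha(\Om)^2\right).
\end{equation}
\end{theorem}

\begin{theorem}[\bf The optimal drop]
\label{thm:main}
Let $m>0$ and $\gamma\ge0$. Assume that the elastic constants are positive and that
\begin{equation}
\label{eq:hyp}
K>0,\qquad K_{22}-K_{11}\ge2K_{22}|q_0|R,\qquad K_{33}-K>2K_{22}|q_0|R.
\end{equation}
Then, for every $(\Om,\Gamma)\in\As_m(\R^3)$ and every $\n\in\Nh(\Om,\Gamma)$,
\begin{equation}
\label{eq:main}
\free[(\Om,\Gamma),\n]\ge\free_*(m)+c_1(KR+\gamma R^2)\,\alpha(\Om)^2+2\gamma\hdue(\Gamma),
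\end{equation}
where $c_1>0$ is universal. Moreover $\free[(\Om,\Gamma),\n]=\free_*(m)$ if and only if, up to a translation and to negligible sets,
$$
\Om=B_R,\qquad\Gamma=\emptyset,\qquad\n=\frac x{|x|}\,1_{B_R}.
$$
\end{theorem}

The condition $K>0$ is one of Ericksen's inequalities. For nematics, the other two conditions do not involve the volume, and they hold whenever $K_{11}\le\min\{K_{22},K_{33}\}$. In particular Theorem \ref{thm:main} applies to $W=|\nabla\n|^2$ for all $m$ and $\gamma$. The assumptions are discussed in Remarks \ref{rem:const} and \ref{rem:orient}.

\section{Some technical results}
\label{sec:tech}

\subsection{An obstacle problem for the null Lagrangian}
The integrand on the left of \eqref{eq:reilly} is $L(\nabla\vv)$, where
$$
L(M):=(\tr M)^2-|M^s|^2+|M^a|^2.
$$
We will work with the nonnegative function
$$
Q(M):=\left[(\tr M)_+^2-|M^s|^2\right]_++|M^a|^2.
$$

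\begin{lemma}[\bf Properties of $Q$]
\label{lem:Q}
\leavevmode
\begin{itemize}
\item[(a)] If $\tr M\ge0$, then $L(M)\le Q(M)$. If $\tr M\le0$, then $Q(M)=|M^a|^2$.
\item[(b)] If $N$ is symmetric and positive semidefinite, then $Q(M-N)\le Q(M)$.
\item[(c)] $|Q(M)-Q(M')|\le C(|M|+|M'|)\,|M-M'|$.
\item[(d)] If $\n\in\Nh(\Om,\Gamma)$, then $Q(\nabla\n)\le\frac12(\diver\n)_+^2+\frac12|\curl\n|^2$ a.e.
\end{itemize}
\end{lemma}

\begin{proof}
Point (a) is immediate, and (c) holds because $Q$ is locally Lipschitz and positively $2$-homogeneous. For (b), let $P:=M^s-N$. The antisymmetric parts of $M$ and $M-N$ agree, so we may assume $\tr P>|P|$. Since $\tr N\ge|N|$, we have $\tr M>0$ and
$$
(\tr M)^2-|M^s|^2\ge(\tr P+|N|)^2-(|P|+|N|)^2\ge(\tr P)^2-|P|^2.
$$
For (d), note that $\n\cdot(\nabla\n)\n=0$ a.e.\ in $\Om$. Hence $\diver\n$ is the trace of $(\nabla\n)^s$ on the plane $\n^\perp$, which gives $|(\nabla\n)^s|^2\ge\frac12(\diver\n)^2$.
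\end{proof}

The next estimate is the core of the paper. By Lemma \ref{lem:Q}(b), its right-hand side does not increase when a negative semidefinite term, such as the one in \eqref{eq:Dn}, is added to the gradient.

\begin{proposition}
\label{prop:key}
Let $A$ be a smooth set with $H\ge0$, and let $\vv\in W^{1,2}(A;\R^3)$ with $\vv_\tg=0$ on $\partial A$. Then
$$
\int_{\partial A}H(\vv\cdot\normal)_+^2\,d\hdue\le\int_AQ(\nabla\vv)\,dx.
$$
\end{proposition}

\begin{proof}
We proceed in two steps.

\step{Step 1: The obstacle problem.} There exists $\psi\in W^{2,2}(A)\cap W^{1,2}_0(A)$ such that, a.e.\ in $A$,
\begin{equation}
\label{eq:obst}
\psi\le0,\qquad\Delta\psi+\diver\vv\ge0,\qquad\psi\,(\Delta\psi+\diver\vv)=0.
\end{equation}
We recall the classical proof by penalization. Let $\psi_j$ minimize $\int_A(|\vv+\nabla\psi|^2+j\psi_+^2)\,dx$ on $W^{1,2}_0(A)$, so that
$$
\Delta\psi_j+\diver\vv=f_j:=j(\psi_j)_+.
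$$
Testing this equation with $f_j$ gives $\|f_j\|_2\le\|\diver\vv\|_2$. By elliptic regularity $(\psi_j)$ is bounded in $W^{2,2}(A)$. Up to a subsequence, $\psi_j\rightharpoonup\psi$ in $W^{2,2}(A)$ and $f_j\rightharpoonup f=\Delta\psi+\diver\vv\ge0$ in $L^2(A)$. Since $(\psi_j)_+=f_j/j\to0$, we have $\psi\le0$. Finally
$$
\int_Af\psi\,dx=\lim_j\int_Af_j\psi_j\,dx=\lim_j\frac1j\int_Af_j^2\,dx=0,
$$
and \eqref{eq:obst} follows.

\step{Step 2: Comparison.} Let $\ww:=\vv+\nabla\psi\in W^{1,2}(A;\R^3)$. We claim that
\begin{equation}
\label{eq:LQ}
L(\nabla\ww)\le Q(\nabla\vv)\qquad\text{a.e. in }A.
\end{equation}
Almost everywhere on $\{\psi=0\}$ we have $\nabla^2\psi=0$. There $\nabla\ww=\nabla\vv$, and this matrix has nonnegative trace by \eqref{eq:obst}, so Lemma \ref{lem:Q}(a) applies. Almost everywhere on $\{\psi<0\}$ we have $\diver\ww=0$, and thus
$$
L(\nabla\ww)\le|(\nabla\ww)^a|^2=|(\nabla\vv)^a|^2\le Q(\nabla\vv).
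$$
This proves \eqref{eq:LQ}.

Since $\psi$ vanishes on $\partial A$ and is nonpositive in $A$, we have $(\nabla\psi)_\tg=0$ and $\nabla\psi\cdot\normal\ge0$ on $\partial A$. Hence $\ww_\tg=0$ and $\ww\cdot\normal\ge\vv\cdot\normal$. Using $H\ge0$, \eqref{eq:reilly} and \eqref{eq:LQ}, we conclude that
\[
\int_{\partial A}H(\vv\cdot\normal)_+^2\,d\hdue\le\int_{\partial A}H(\ww\cdot\normal)^2\,d\hdue=\int_AL(\nabla\ww)\,dx\le\int_AQ(\nabla\vv)\,dx.\qedhere
\]
\end{proof}

\subsection{Approximation through mean convex sets}
Let $(\Om,\Gamma)\in\As_m(\R^3)$ and $\n\in\Nh(\Om,\Gamma)$. Given a standard nonnegative mollifier $\rho_\eps$, we set
$$
\chi_\eps:=1_\Om*\rho_\eps,\qquad\uu_\eps:=\n*\rho_\eps,\qquad G_\eps:=(\nabla\n)*\rho_\eps,\qquad N_\eps:=(\normal\otimes\normal\,\sigma)*\rho_\eps.
$$
Then $\uu_\eps$ is smooth and belongs to $W^{1,1}\cap W^{1,2}$, the function $\chi_\eps$ vanishes at infinity, and $N_\eps$ is symmetric and positive semidefinite. By \eqref{eq:Dn} and the inequality $\sigma\ge|D1_\Om|$,
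\begin{equation}
\label{eq:moll}
\nabla\uu_\eps=G_\eps-N_\eps,\qquad\tr N_\eps\ge|\nabla\chi_\eps|,\qquad|\uu_\eps|\le\chi_\eps\le1.
\end{equation}
As $\eps\to0$, we have $\chi_\eps\to1_\Om$ in $L^1$ and $G_\eps\to\nabla\n$ in $L^1\cap L^2$. Along a sequence $\eps_k$ we write $\chi_k,\uu_k,G_k,N_k$.

\begin{proposition}
\label{prop:approx}
There exist $\eps_k\to0$ and functions $g_k\in C_c^\infty(\R^3)$, with $0\le g_k\le k$, such that the corresponding sets $A_k$ of Proposition \ref{prop:pmc} have the following properties.
\begin{itemize}
\item[(a)] $\chi_k\ge1-\frac1k$ at every point of $\partial A_k$ where $H>0$.
\item[(b)] $\Per(A_k)\le\Per(\Om)+1$ and $|\Om\setminus A_k|\to0$.
\item[(c)] As $k\to+\infty$,
$$
k\int_{\partial A_k}(\chi_k-\uu_k\cdot\normal)\,d\hdue+k^2\int_{A_k^c}\chi_k\,dx\to0.
$$
\end{itemize}
\end{proposition}

\begin{proof}
For $k\ge2$, let $\theta_k\in C^\infty(\R;[0,1])$ vanish on $(-\infty,1-\frac1k]$ and satisfy $\theta_k(1)=1$. For fixed $k$ and $\eps\to0$, both $\theta_k(\chi_\eps)$ and $\theta_k(\chi_\eps)\chi_\eps$ converge to $1_\Om$ in $L^1(\R^3)$. Recalling that $s=\diver\n$, we can therefore choose $\eps_k<1/k$ so small that the compactly supported function $g_k:=k\,\theta_k(\chi_k)$ satisfies
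\begin{equation}
\label{eq:choice}
\int_{\Om^c}g_k\,dx\le1,\qquad\int_{\R^3}\Big(\tr G_k-g_k\chi_k+\frac k2\chi_k\Big)_+dx\le\int_\Om\Big(s-\frac k2\Big)_+dx+\frac1{k^2}.
\end{equation}
Point (a) follows from $H=g_k$. Comparing $A_k$ with $\Om$ in \eqref{eq:pmc} gives the perimeter bound in (b).

To prove (c), we compare $A_k$ with $A_k\cup\{\chi_k>t\}$, where $0<t<1$ is a regular value of $\chi_k$. The boundary of this union is contained in $(\partial A_k\setminus\{\chi_k>t\})\cup(\{\chi_k=t\}\setminus A_k)$. By minimality,
$$
\hdue(\partial A_k\cap\{\chi_k>t\})+\int_{\{\chi_k>t\}\setminus A_k}g_k\,dx\le\hdue(\{\chi_k=t\}\setminus A_k).
$$
We integrate in $t$ and use the coarea formula, \eqref{eq:moll} and the divergence theorem:
\begin{multline*}
\int_{\partial A_k}\chi_k\,d\hdue+\int_{A_k^c}g_k\chi_k\,dx\le\int_{A_k^c}|\nabla\chi_k|\,dx\\
\le\int_{A_k^c}(\tr G_k-\diver\uu_k)\,dx=\int_{A_k^c}\tr G_k\,dx+\int_{\partial A_k}\uu_k\cdot\normal\,d\hdue.
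\end{multline*}
Together with \eqref{eq:choice} and the inequality $k(s-\frac k2)\le\frac12s^2$, this yields
$$
k\int_{\partial A_k}(\chi_k-\uu_k\cdot\normal)\,d\hdue+\frac{k^2}2\int_{A_k^c}\chi_k\,dx\le k\int_\Om\Big(s-\frac k2\Big)_+dx+\frac1k\le\frac12\int_{\{s>k/2\}}s^2\,dx+\frac1k.
$$
Both terms on the left are nonnegative, and the right-hand side tends to zero because $s\in L^2$. This proves (c). Finally $|\Om\setminus A_k|\le\int_{A_k^c}\chi_k\,dx+\|\chi_k-1_\Om\|_1\to0$.
\end{proof}

\subsection{Correction of the tangential trace}
The fields $\uu_k$ are only approximately normal to $\partial A_k$. The following lemma removes their tangential trace. It does not bound the full gradient of the correction near the boundary. In exchange it lets us prescribe the divergence, which is enough in view of Lemma \ref{lem:Q}(a).

\begin{lemma}
\label{lem:corr}
Let $k$, $A$ and $A'$ be as in Proposition \ref{prop:pmc}. Given $\uu\in W^{1,2}(\R^3;\R^3)$ and $f\in L^2(A)$, set
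$$
\eta^2:=\int_{A^c}\left(k^2|\uu|^2+|\curl\uu|^2\right)dx+k\int_{\partial A}|\uu_\tg|^2\,d\hdue+\int_Af^2\,dx.
$$
Then there exists $\ze\in W^{1,2}(A;\R^3)$ such that $\ze_\tg=\uu_\tg$ on $\partial A$, $\diver\ze=f$ in $A$, and
\begin{equation}
\label{eq:corr}
\int_A|\curl\ze|^2\,dx+\int_{A'}|\nabla\ze|^2\,dx+\int_{\partial A}H(\ze\cdot\normal)^2\,d\hdue\le C\eta^2,
\end{equation}
where $C$ is universal.
\end{lemma}

\begin{proof}
Replacing $A$, $\uu$ and $f$ by $kA$, $\uu(\cdot/k)$ and $f(\cdot/k)/k$, we may assume $k=1$. Then $0\le H\le1$.

Let $\{x_i\}$ be a maximal $\frac{r_0}8$-separated subset of $\partial A$. The cylinders given by Proposition \ref{prop:pmc}(b) at these points have universally bounded overlap. Let $h_i$ be the corresponding graph functions and $\bm e_i$ the corresponding vertical unit vectors. Choose $\varphi_i\in C_c^\infty(B_{r_0/2}(x_i);[0,1])$ with $|\nabla\varphi_i|\le C$ and $\sum_i\varphi_i=1$ on $\partial A$. The field $\bm X:=\sum_i\varphi_i\bm e_i$ satisfies
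\begin{equation}
\label{eq:X}
|\bm X|+|\nabla\bm X|\le C\quad\text{in }\R^3,\qquad\bm X\cdot\normal\ge\tfrac12\quad\text{on }\partial A.
\end{equation}

\step{Step 1: Reflection and decomposition.} In the coordinates at $x_i$, let $\Phi_i(y):=(y',2h_i(y')-y_3)$. This map preserves volume, has universally bounded gradient, fixes the points of $\partial A$, and sends $A\cap B_{r_0/2}(x_i)$ into the part of the cylinder outside $A$. Define
$$
\ww:=\uu\quad\text{in }A^c,\qquad\ww:=\sum_i\varphi_i\,(\nabla\Phi_i)^T(\uu\circ\Phi_i)\quad\text{in }A.
$$
The two tangential traces of $\ww$ on $\partial A$ agree, so its distributional curl has no part on $\partial A$. The field $(\nabla\Phi_i)^T(\uu\circ\Phi_i)$ is the pull-back of $\uu$ as a one-form. Pull-back commutes with the exterior derivative, so the curl of this field is bounded by $C|\curl\uu|\circ\Phi_i$. Hence
$$
\|\ww\|_{L^2(\R^3)}+\|\curl\ww\|_{L^2(\R^3)}\le C\eta.
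$$
We write $\ww=\zz+\nabla p$, where in Fourier variables
$$
\hat\zz(\xi):=\frac{\hat\ww-\xi\times(\xi\times\hat\ww)}{1+|\xi|^2},\qquad\hat p(\xi):=-\frac{i\,\xi\cdot\hat\ww}{1+|\xi|^2}.
$$
Then
\begin{equation}
\label{eq:zp}
\|\zz\|_{W^{1,2}(\R^3)}+\|p\|_{W^{1,2}(\R^3)}+\|\zz\|_{L^2(\partial A)}\le C\eta,
\end{equation}
where the bound on the trace follows from \eqref{eq:X} by integrating $\diver(|\zz|^2\bm X)$ over $A$.

\step{Step 2: Harmonic replacement.} Outside $A$ we have $\nabla p=\uu-\zz$, so that $p\in W^{2,2}(\R^3\setminus\overline A)$. The harmonic function $q$ in $A$ with the same trace as $p$ thus belongs to $W^{2,2}(A)$, and
\begin{equation}
\label{eq:qtg}
(\nabla q)_\tg=\uu_\tg-\zz_\tg\qquad\text{on }\partial A.
\end{equation}
The Dirichlet principle gives $\|\nabla q\|_{L^2(A)}\le\|\nabla p\|_{L^2(A)}\le C\eta$. For $x\in A'$ we have $|\nabla^2q(x)|^2\le C\int_{B_1(x)}|\nabla q|^2\,dy$, whence
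\begin{equation}
\label{eq:qint}
\|\nabla^2q\|_{L^2(A')}\le C\eta.
\end{equation}
To estimate the normal derivative $q_\nu:=\nabla q\cdot\normal$, we integrate over $A$ Rellich's identity
$$
\diver\left(2(\bm X\cdot\nabla q)\nabla q-|\nabla q|^2\bm X\right)=2\nabla q\cdot(\nabla\bm X)\nabla q-|\nabla q|^2\diver\bm X.
$$
We obtain
$$
\int_{\partial A}\left[\left(q_\nu^2-|(\nabla q)_\tg|^2\right)\bm X\cdot\normal+2q_\nu\,\bm X\cdot(\nabla q)_\tg\right]d\hdue\le C\eta^2.
$$
By \eqref{eq:X}, Young's inequality, \eqref{eq:zp} and \eqref{eq:qtg}, it follows that
\begin{equation}
\label{eq:qnu}
\int_{\partial A}q_\nu^2\,d\hdue\le C\eta^2+C\int_{\partial A}|(\nabla q)_\tg|^2\,d\hdue\le C\eta^2.
\end{equation}

\step{Step 3: Conclusion.} Let $\phi\in W^{2,2}(A)\cap W_0^{1,2}(A)$ solve $\Delta\phi=f-\diver\zz$. Applying \eqref{eq:reilly} to $\nabla\phi$, we get
\begin{equation}
\label{eq:phi}
\int_A|\nabla^2\phi|^2\,dx+\int_{\partial A}H(\nabla\phi\cdot\normal)^2\,d\hdue=\int_A(f-\diver\zz)^2\,dx\le C\eta^2.
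\end{equation}
The field $\ze:=\zz+\nabla q+\nabla\phi$ satisfies $\diver\ze=f$, $\curl\ze=\curl\zz$ and $\ze_\tg=\uu_\tg$. Since $0\le H\le1$, estimate \eqref{eq:corr} follows from \eqref{eq:zp}, \eqref{eq:qint}, \eqref{eq:qnu} and \eqref{eq:phi}.
\end{proof}

\subsection{Helicity and directors without bend}
To control the chiral term in \eqref{eq:Wsplit} we use the helicity bound of Cantarella, DeTurck and Gluck \cite{CDG}, whose proof adapts to our setting.

\begin{lemma}
\label{lem:hel}
If $(\Om,\Gamma)\in\As_m(\R^3)$ and $\n\in\Nh(\Om,\Gamma)$, then
$$
\left|\int_\Om\n\cdot\curl\n\,dx\right|\le R\int_\Om|\curl\n|^2\,dx.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:Dn}, the field $\bm\omega:=\curl\n\in L^1\cap L^2$ is the distributional curl of $\n$, so it is divergence free in $\R^3$. The integral of $\n\cdot\bm\omega$ is then unchanged if we replace $\n$ by its $L^2(\R^3)$-projection onto divergence free fields. This projection is the Biot--Savart integral of $\bm\omega$. Hence
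$$
\left|\int_\Om\n\cdot\bm\omega\,dx\right|\le\int_\Om\int_\Om\frac{|\bm\omega(x)||\bm\omega(y)|}{4\pi|x-y|^2}\,dy\,dx\le\int_\Om|\bm\omega(x)|^2\int_\Om\frac{dy}{4\pi|x-y|^2}\,dx.
$$
The inner integral is at most the one over $B_R(x)$, which equals $R$.
\end{proof}

The last lemma will give the uniqueness of the optimal director.

\begin{lemma}
\label{lem:rigid}
Let $\n\in\Nh(B_R,\Gamma)$ with $(\nabla\n)\n=0$ a.e. Then $\n=x/|x|$ a.e.\ in $B_R$, and $\hdue(\Gamma)=0$.
\end{lemma}

\begin{proof}
For $\delta>0$ let
$$
\bm Y:=e^{-|x\times\n|^2/\delta}\,(x\cdot\n)_+^2\,\n.
$$
By the chain rule \cite[Theorem 3.96]{AFP}, $\bm Y$ is a compactly supported $SBV$ field. Since $(\nabla\n)\n=0$, the approximate derivatives of $x\times\n$ and $x\cdot\n$ in the direction $\n$ are $0$ and $1$ a.e.\ in $B_R$. The jump $(\bm Y^+-\bm Y^-)\cdot\normal$ equals $-R^2$ on $\partial B_R$ and is nonpositive on $\Gamma$. The distributional divergence of $\bm Y$ has integral zero, so
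$$
\int_{B_R}e^{-|x\times\n|^2/\delta}\left[(x\cdot\n)_+^2\diver\n+2(x\cdot\n)_+\right]dx\ge4\pi R^4.
$$
Let $Z:=\{x\in B_R:\n(x)=x/|x|\}$. By the locality of approximate gradients, $\diver\n=2/|x|$ a.e.\ on $Z$. Letting $\delta\to0$, we find by dominated convergence
$$
\int_Z4|x|\,dx\ge4\pi R^4=\int_{B_R}4|x|\,dx.
$$
Thus $|B_R\setminus Z|=0$. In particular $\n$ has no jump points in $B_R$, and Definition \ref{def:hom} forces $\hdue(\Gamma)=0$.
\end{proof}

\section{Proof of Theorems \ref{thm:iso} and \ref{thm:main}}
\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $A_k$, $\chi_k$, $\uu_k$, $G_k$ and $N_k$ be given by Proposition \ref{prop:approx}, and let $A_k'\subseteq A_k$ be as in Proposition \ref{prop:pmc}(c). By Lemma \ref{lem:Q}(d), it suffices to bound from below
$$
I:=\int_\Om Q(\nabla\n)\,dx.
$$

\step{Step 1: Normal fields on $A_k$.} Let $f_k:=(\tr G_k)_+1_{A_k\setminus A_k'}$, and let $\eta_k$ and $\ze_k$ be given by Lemma \ref{lem:corr} for the data $A_k$, $\uu_k$, $f_k$. We claim that $\eta_k\to0$.

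The volumes of $A_k\setminus A_k'$ and $\Om\setminus A_k$ tend to zero by Propositions \ref{prop:pmc}(c) and \ref{prop:approx}(b). Since $G_k\to\nabla\n$ in $L^2$ and $\nabla\n=0$ a.e.\ outside $\Om$, we get $\int_{(A_k')^c}|G_k|^2\,dx\to0$. As $(\nabla\uu_k)^a=G_k^a$, this implies
$$
\int_{A_k}f_k^2\,dx+\int_{A_k^c}|\curl\uu_k|^2\,dx\to0.
$$
Moreover, \eqref{eq:moll} gives $|\uu_k|^2\le\chi_k$ in $\R^3$, and on $\partial A_k$ it gives
$$
|(\uu_k)_\tg|^2\le\chi_k^2-(\uu_k\cdot\normal)^2\le2(\chi_k-\uu_k\cdot\normal).
$$
The remaining terms of $\eta_k^2$ thus tend to zero by Proposition \ref{prop:approx}(c), and the claim is proved. We set $\vv_k:=\uu_k-\ze_k\in W^{1,2}(A_k;\R^3)$, so that $(\vv_k)_\tg=0$ on $\partial A_k$.

\step{Step 2: The bulk term.} Let $E_k$ be equal to $\nabla\ze_k$ in $A_k'$, to $(\nabla\ze_k)^a$ in $A_k\setminus A_k'$, and to zero outside $A_k$. By \eqref{eq:corr}, $E_k\to0$ in $L^2(\R^3)$. We have
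\begin{equation}
\label{eq:QE}
Q(\nabla\vv_k)\le Q(G_k-E_k)\qquad\text{a.e. in }A_k.
\end{equation}
In $A_k'$ this follows from $\nabla\vv_k=G_k-E_k-N_k$ and Lemma \ref{lem:Q}(b). In $A_k\setminus A_k'$ we have
$$
\diver\vv_k=\tr G_k-\tr N_k-(\tr G_k)_+\le0,
$$
so Lemma \ref{lem:Q}(a) gives $Q(\nabla\vv_k)=|(\nabla\vv_k)^a|^2=|(G_k-E_k)^a|^2\le Q(G_k-E_k)$.

Now $G_k-E_k\to\nabla\n$ in $L^2(\R^3)$. From \eqref{eq:QE} and Lemma \ref{lem:Q}(c) we deduce
\begin{equation}
\label{eq:bulk}
\limsup_{k\to+\infty}\int_{A_k}Q(\nabla\vv_k)\,dx\le I.
\end{equation}

\step{Step 3: The boundary term.} By Proposition \ref{prop:approx}(a), on the part of $\partial A_k$ where $H>0$ we have
\begin{equation}
\label{eq:bdry}
1-\frac1k\le\chi_k\le(\vv_k\cdot\normal)_++(\chi_k-\uu_k\cdot\normal)+|\ze_k\cdot\normal|.
\end{equation}
We take the norm in $L^2(\partial A_k;H\,d\hdue)$. The last term contributes at most $C\eta_k$ by \eqref{eq:corr}. Since $H\le k$ and $0\le\chi_k-\uu_k\cdot\normal\le2$, Proposition \ref{prop:approx}(c) gives
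$$
\int_{\partial A_k}H(\chi_k-\uu_k\cdot\normal)^2\,d\hdue\le2k\int_{\partial A_k}(\chi_k-\uu_k\cdot\normal)\,d\hdue\to0.
$$
The first term on the right of \eqref{eq:bdry} is controlled by Proposition \ref{prop:key} and \eqref{eq:bulk}. Therefore
$$
\limsup_{k\to+\infty}\int_{\partial A_k}H\,d\hdue\le I.
$$
The sets $A_k$ are outward minimizing, so \eqref{eq:mink} yields
\begin{equation}
\label{eq:per}
\limsup_{k\to+\infty}\Per(A_k)\le\frac{I^2}{16\pi}.
\end{equation}

\step{Step 4: Conclusion.} Write $I=8\pi R\sqrt{1+\delta}$ with $\delta\ge-1$, and define $R_k$ by $|A_k|=|B_{R_k}|$. From $|\Om\setminus A_k|\to0$, the isoperimetric inequality and \eqref{eq:per}, we obtain
$$
R^2-o(1)\le R_k^2\le\frac{\Per(A_k)}{4\pi}\le R^2(1+\delta)+o(1).
$$
Hence $\delta\ge0$. Assume first that $\delta\le1$. By \eqref{eq:FMP} there are points $x_k$ with $|A_k\setminus B_{R_k}(x_k)|\le Cm\sqrt\delta+o(1)$, and so
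$$
m\,\alpha(\Om)\le|\Om\setminus A_k|+|A_k\setminus B_{R_k}(x_k)|+|B_{R_k}(x_k)\setminus B_R(x_k)|\le Cm\sqrt\delta+o(1).
$$
Thus $\alpha(\Om)^2\le C\delta$, which is also true when $\delta>1$. Since $\alpha(\Om)\le1$, we conclude that $\sqrt{1+\delta}\ge1+c\,\alpha(\Om)^2$ for a universal $c>0$. This proves \eqref{eq:iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa:=2K_{22}|q_0|R$. By \eqref{eq:Wsplit}, \eqref{eq:hyp} and the identity $\tau^2+|\bb|^2=|\curl\n|^2$,
$$
W\ge\frac K2\left(s^2+|\curl\n|^2\right)+\frac{K_{33}-K-\kappa}2\,|\bb|^2+\left[\frac\kappa2|\curl\n|^2+K_{22}q_0\tau\right]+\frac{K_{22}q_0^2}2.
$$
The term in square brackets has nonnegative integral over $\Om$ by Lemma \ref{lem:hel}. Applying Theorem \ref{thm:iso} to the first term and \eqref{eq:FMP} to the surface energy, we find
\begin{multline*}
\free[(\Om,\Gamma),\n]\ge\free_*(m)+\left(8\pi cKR+4\pi c_0\gamma R^2\right)\alpha(\Om)^2+2\gamma\hdue(\Gamma)\\
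+\frac{K_{33}-K-\kappa}2\int_\Om|\bb|^2\,dx.
\end{multline*}
This proves \eqref{eq:main}. Suppose that the energy equals $\free_*(m)$. Since $K>0$ and $K_{33}-K-\kappa>0$, we get $\alpha(\Om)=0$ and $\bb=0$ a.e. After a translation $\Om=B_R$, and Lemma \ref{lem:rigid} identifies $\n$ and $\Gamma$. The converse was checked in Section \ref{sec:geom}.
\end{proof}

\begin{remark}[\bf The elastic constants]
\label{rem:const}
Some restriction on the constants is necessary. H\'elein \cite{Helein} showed that, for nematics with $K_{11}>K_{22}+\frac18K_{33}$, the hedgehog is not a minimizer even in the fixed ball. We do not claim that the range \eqref{eq:hyp} is optimal.
\end{remark}

\begin{remark}[\bf The orientation of the anchoring]
\label{rem:orient}
The condition $\n=\normal$ is the one imposed in \cite{LP,LW}, and it cannot be weakened to $\n=\pm\normal$. Indeed, the shell $B_{R'}\setminus\overline{B_r}$ with $(R')^3=R^3+r^3$ and director $x/|x|$ has energy $\free_*(m)-8\pi Kr+O(r^2)$ as $r\to0$.

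For smooth drops with connected boundary, of any genus, the distinction disappears. In that case $\n\cdot\normal$ is a $W^{1/2,2}$ function with values in $\{-1,1\}$ on a connected surface, hence it is constant. Since $W$ is even in the director, Theorem \ref{thm:main} applies to these drops under the condition $\n=\pm\normal$ as well.
\end{remark}

\end{document}
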